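\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\diam}{diam}
\newcommand{\fext}{\ext_{\mathrm{fin}}}

\begin{document}

\title[Optimal Interpolation and Extension]{Optimal Interpolation and Extension\\ for Persistence Modules}
\author{Claude}
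\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-expansive maps into the space of persistence modules are known to extend to larger domains when they are coherent. We remove this hypothesis and determine the cost. For every finite metric space $A$, the optimal Lipschitz constant of an extension is exactly the least stretch of a tree labelled by $A$. Its largest value on $n$ points is $n-1$, and finite barcodes already require this value. For arbitrary domains and modules of pointwise dimension at most $N$, the optimal constant lies between $3N/2$ and $15N$.
\end{abstract}

\maketitle

\section*{Introduction}

Data which depend on parameters produce families of persistence modules, and such families are usually known only at some parameter values. Filling in the others is a {\bf Lipschitz extension problem}. Given a subspace $A$ of a metric space $M$ and a $1$-Lipschitz map $f$ from $A$ to the space $\Mod$ of persistence modules, for which $L$ does $f$ have an $L$-Lipschitz extension to $M$?

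The interpolation lemma of \cite{ccsgo} treats the case of two points. De Silva and Nanda \cite{dsn} found three modules which force $L\ge2$. Bubenik, de Silva and Nanda \cite{bdsn} then proved that $L=1$ is possible whenever $f$ is {\em coherent}, meaning that its values carry a compatible system of interleavings. Their theorem gives no bound for other maps. The closest result without a compatibility hypothesis that we know concerns a different target: Kovalev \cite{kov} recently showed that maps to unordered $Q$-tuples in $\ell^\infty$ extend with $L=3Q-2$ in the bottleneck metric. Persistence diagrams differ in that their points may be infinite in number and may vanish into the diagonal.

We solve the problem for every finite $A$, with no hypothesis on $f$. The answer is the {\bf stretch} $\st(A)$, which measures how well $A$ is approximated by a tree (Definition \ref{def:st}). For arbitrary $A$ we find the optimal order of growth in the dimension of the modules.

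\begin{theorem*}[\textbf{Optimal interpolation and extension}]
Let $A$ be a subspace of a metric space $M$, and let $f:A\to\Mod$ be any $1$-Lipschitz map.
\begin{enumerate}
\item If $A$ is finite, then $f$ has an $L$-Lipschitz extension to $M$ for every $L>\st(A)$. For every finite $A$, there are $f$ and $M$ for which no $L<\st(A)$ suffices.
\item If $A$ has $n$ points, then $\st(A)\le n-1$. The constant $n-1$ cannot be lowered even when the values of $f$ are finite barcodes.
\item For finite $A$ and finite barcodes, the optimal constant is at least $c\st(A)^{1/31}$, where $c>0$ is absolute. On some spaces of arbitrarily large stretch it is $O(\st(A)^{1/2})$.
\item If $A$ is arbitrary and the values of $f$ have pointwise dimension at most $N$, then $f$ has a $15N$-Lipschitz extension with the same dimension bound. No constant below $3N/2$ suffices.
\end{enumerate}
\end{theorem*}

Parts (1) and (2) are exact. We have not determined the best exponent in (3) or the best coefficient of $N$ in (4).

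Section \ref{sec:back} recalls the background and exhibits a limitation of coherence. Section \ref{sec:trees} deduces the upper bound in (1) from \cite{bdsn}, and Section \ref{sec:rigid} proves the matching lower bound. Finite barcodes occupy Section \ref{sec:fin} and modules of bounded dimension occupy Section \ref{sec:dim}. Some consequences appear in Section \ref{sec:cons}.

\section{The Extension Problem}\label{sec:back}

Fix any field $\Bbbk$. As in \cite{bdsn}, distances may be zero or infinite, except that a {\em finite metric space} always has at least two points and positive finite distances. We embed such a space $A$ in $\ell^\infty(A)$ by $a\mapsto d(a,\cdot)$ and write $\widehat A$ for its convex hull, which has the same diameter. A {\em chain} $c$ is a finite sequence of points. Its {\em steps} are its consecutive pairs, and its length $|c|$ is the sum of their distances.

\subsection{Modules and Diagrams}

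A persistence module with values in a category $\bC$ is a functor from the ordered set $\bR=(\R,\le)$ to $\bC$. We write $\Mod$ for the modules with values in $\Bbbk$-vector spaces. An {\em $r$-interleaving} of $U$ and $V$ consists of natural maps $U(t)\to V(t+r)$ and $V(t)\to U(t+r)$ whose composites are the structure maps. The distance between $U$ and $V$ is the infimum of such $r$.

A module $U\in\Mod$ is {\em tame} if every $U(t)$ is finite-dimensional, and it lies in $\Mod_N$ if $\dim U(t)\le N$ for all $t$. A tame module is a direct sum of interval modules \cite{cb}. Its {\em diagram} is the multiset of endpoint pairs $p=(p^-,p^+)$ of the intervals of positive length. We call these pairs {\em bars}, compare them in the sup norm (equal infinite coordinates differ by $0$), and write $h(p)=(p^+-p^-)/2$. A {\em finite barcode} is a finite sum of modules $\Bbbk[p^-,p^+)$ with real endpoints.

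An {\em $r$-matching} of two diagrams is a partial bijection which moves bars by at most $r$ and leaves only bars with $h\le r$ unmatched. We use the {\bf isometry theorem} in the following form.

\begin{theorem}[\cite{cdsgo,les}]\label{thm:iso}
Two tame modules are at distance at most $r$ if and only if their diagrams admit an $r$-matching.
\end{theorem}

\subsection{Coherence and Extension Constants}

The {\em spacetime} of $A$ is $A\times\R$, preordered by $(x,s)\le(y,t)$ when $d(x,y)\le t-s$. A map $f:A\to\bC^\bR$ is {\em coherent} if $f(x)=G(x,\cdot)$ for a functor $G$ from the spacetime to $\bC$.

\begin{theorem}[\cite{bdsn}]\label{thm:bdsn}
If $\bC$ is complete or cocomplete, then a coherent map $A\to\bC^\bR$ has a coherent, hence $1$-Lipschitz, extension to every metric space containing $A$.
\end{theorem}

\begin{definition}
The {\bf extension constant} $\ext(A)$ is the infimum of those $L$ for which every $1$-Lipschitz $f:A\to\Mod$ has an $L$-Lipschitz extension $M\to\Mod$ for every $M\supset A$. We define $\fext(A)$ in the same way, using only maps $f$ whose values are finite barcodes. The extension may still take arbitrary values.
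\end{definition}

For a finite metric space $A$, clearly $1\le\fext(A)\le\ext(A)$.

\subsection{Failure of Coherence}

One may try to extend $f$ by making it coherent on the rescaled space $(A,Ld)$. This works for finite $A$, but it cannot prove part (4) of our theorem.

\begin{example}
On $A=[-1,1]^2$ with the sup metric, put $\beta(u,v)=\max(|v|,u)$ and $\delta(u,v)=\max(|v|,-u)$, and let
\[
f(u,v)=\begin{cases}
\Bbbk[-\beta,9+\delta)\oplus\Bbbk[\beta,9-\delta)&v\ge0,\\
\Bbbk[-\beta,9-\delta)\oplus\Bbbk[\beta,9+\delta)&v<0.
\end{cases}
\]
The two formulas are isomorphic when $v=0$, so $f$ is $1$-Lipschitz. It has a $1$-Lipschitz extension to every $M\supset A$, since the square is a $1$-Lipschitz retract of $M$.

Suppose that $G$ makes $f$ coherent on $(A,Ld)$. For nearby $x,y$, the maps $G(x,3)\to G(y,4)\leftarrow G(y,3)$ are isomorphisms. They define a local system on the square, which must be trivial, so all the $G(x,3)$ are identified with one plane $E$. Where $\beta>0$, the image of $G(x,0)\to E$ is a line. Where $\delta>0$, the kernel of $E\to G(x,9)$ is a line. By functoriality both lines are locally constant. Their domains are connected, so they are constant. But they differ when $v>0$ and agree when $v<0$. Thus no rescaling makes $f$ coherent.
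\end{example}

\section{Trees from Metric Spaces}\label{sec:trees}

In Sections \ref{sec:trees}--\ref{sec:fin}, $A$ is a finite metric space with $n$ points and diameter $\Delta$.

\begin{definition}\label{def:st}
A {\em tree over $A$} is a finite tree $T$ with vertices labelled by points of $A$, together with a choice of a vertex $s(a)$ labelled $a$ for each $a\in A$. Adjacent vertices have distinct labels, and the length of an edge is the distance between its labels. The {\bf stretch} $\st(A)$ is the least Lipschitz constant of $s:A\to(T,d_T)$ among all trees over $A$.
\end{definition}

The least value exists because chains in $A$ have only finitely many lengths below any bound. Every spanning tree of $A$ is a tree over $A$. In a minimum spanning tree, each edge on the path from $x$ to $y$ has length at most $d(x,y)$. Hence
\begin{equation}\label{eq:mst}
\st(A)\le n-1.
\end{equation}

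\begin{proposition}\label{prop:upper}
Let $f:A\to\bC^\bR$ be $1$-Lipschitz and $L>\st(A)$. Then $f$ is coherent on $(A,Ld)$. If $\bC$ is complete or cocomplete, then $f$ has an $L$-Lipschitz extension to every $M\supset A$. One may take $L=\st(A)$ if $f(a)$ and $f(b)$ are $d(a,b)$-interleaved for all $a,b$.
\end{proposition}

\begin{proof}
Take an optimal tree $T$ and put $\lambda=L/\st(A)$. Place $f(a)$ at each vertex labelled $a$. Choose a $\lambda d(a,b)$-interleaving for each edge with labels $a,b$. When $\lambda d_T(v,w)\le t'-t$, define $G(v,t)\to G(w,t')$ by composing the interleaving maps along the path from $v$ to $w$ and then applying a structure map.

A concatenation of paths in $T$ reduces to a path by cancelling backtracks. Each backtrack contributes a structure map, and structure maps commute with interleaving maps. So $G$ is a functor on the spacetime of $(T,\lambda d_T)$. Pull it back along the $1$-Lipschitz map $s:(A,Ld)\to(T,\lambda d_T)$, and apply Theorem \ref{thm:bdsn} to $(M,Ld)$.
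\end{proof}

\section{Rigidity and the Optimal Constant}\label{sec:rigid}

We now construct modules with so few interleavings that any extension produces a tree. These modules are not tame.

Let $T$ be the vertex set, with its path metric, of the universal cover of the complete graph on $A$. The deck group $\Gamma$ is a countable free group. Put $R=\Bbbk[\Gamma]$. Let $P$ be the $R$-module of all sequences $x=(x_0,x_1,\dots)$ in the vector space with basis $T$. Give $P$ the product of the discrete topologies. For $v\in T$, let $X_v\subset P$ consist of the sequences with all terms in $\Bbbk v$.

By the Erd\H{o}s--Kaplansky theorem \cite[Ch.~IX]{jac}, $X_v\cong\Bbbk^{\mathbb N}$ has dimension $\kappa=|\Bbbk|^{\aleph_0}$. Call a $\Bbbk$-linear endomorphism of $P$ {\em small} if its rank is less than $\kappa$. Small maps form a two-sided ideal. A nonzero element of $R$ is injective on $X_v$, so it is not small. The next lemma adapts the idea of Corner's realization theorems for abelian groups \cite{corner}.

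\begin{lemma}\label{lem:rigid}
There is a dense $R$-submodule $V\subset P$ such that every continuous linear $\phi:P\to P$ with $\phi V\subset V$ is the sum of an element of $R$ and a small map.
\end{lemma}

\begin{proof}
Let $W$ be an $R$-submodule of dimension less than $\kappa$. Call $x$ {\em free over $W$} if $rx\in W$ forces $r=0$. Such elements exist: for a basis $(b_i)$ of $X_v$, the $\kappa$ modules $Rb_i$ are free and their sum is direct, so one of them meets $W$ trivially.

Suppose that $\phi x\in r_xx+W$, with $r_x\in R$, for every $x$ free over $W$. Given two such elements $x,x'$, choose $y$ free over $W+Rx+Rx'$. Then $x+y$ is free over $W$, and
\[
(r_{x+y}-r_x)x+(r_{x+y}-r_y)y\in W.
\]
So $r_x=r_y$, and likewise $r_{x'}=r_y$. Write $r$ for the common value. Every $z\in P$ is a difference $(y+z)-y$ of elements free over $W$, as we see by taking $y$ free over $W+Rz$. Hence $\phi-r$ maps into $W$ and is small.

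The finitely supported sequences form a dense submodule $P_0$ of countable dimension, and $|P|=\kappa$. So there are at most $\kappa^{\aleph_0}=\kappa$ continuous endomorphisms. List those which are not of the desired form as $\phi_\alpha$, indexed by ordinals $\alpha<\kappa$. Recursively, let $W_\alpha$ be generated by $P_0$ and all $x_\beta,\phi_\beta x_\beta$ with $\beta<\alpha$. Its dimension is less than $\kappa$. By the previous paragraph, we can choose $x_\alpha$ free over $W_\alpha$ with $\phi_\alpha x_\alpha\notin Rx_\alpha+W_\alpha$.

Put $V=P_0+\sum_\alpha Rx_\alpha$. If $\phi_\alpha x_\alpha\in P_0+\sum r_\beta x_\beta$, then the largest $\beta$ with $r_\beta\neq0$ exists and exceeds $\alpha$. This gives $r_\beta x_\beta\in W_\beta$, a contradiction. So no $\phi_\alpha$ preserves $V$.
\end{proof}

A linear homeomorphism $\phi$ of $V$ extends to the completion $P$, and so determines a unit of $R$ modulo small maps. Every unit in the group algebra of a free group is a scalar multiple of a group element \cite{higman}. Writing $\chi(\phi)\in\Gamma$ for this element, we obtain a homomorphism $\chi$.

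\begin{theorem}\label{thm:main}
For every finite metric space $A$, we have $\ext(A)=\st(A)$. More precisely, there is a $1$-Lipschitz $f:A\to\Mod$ with no $L$-Lipschitz extension to $\widehat A$ for any $L<\st(A)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:upper}, it suffices to construct $f$. Put $D=3\Delta\st(A)$. For $v\in T$ and $x\in P$, define
\[
\|x\|_v=\max\{\min(d_T(v,w),D)-j\mid w\text{ has nonzero coefficient in }x_j\},
\]
with $\|0\|_v=-\infty$. For each $v$, the sublevel sets of this function form a neighbourhood basis of $0$. The subspaces $U_v(t)=\{x\in V\mid\|x\|_v\le t\}$ form a persistence module with colimit $V$. The identity of $V$ gives a $d_T(v,w)$-interleaving of $U_v$ and $U_w$, and each $g\in\Gamma$ gives an isomorphism $U_v\cong U_{gv}$. Choose a lift $\tilde a\in T$ of each $a\in A$. Then $f(a)=U_{\tilde a}$ is $1$-Lipschitz.

Any interleaving induces mutually inverse isomorphisms of colimits. In particular, an $r$-interleaving of $U_v$ and $U_w$ induces a linear homeomorphism $\phi$ of $V$ with $\|\phi x\|_w\le\|x\|_v+r$. By continuity this inequality holds on $P$. A small map kills some nonzero element of $X_v$, so there is $0\ne x\in X_v$ for which $\phi x$ is a nonzero multiple of $\chi(\phi)x$. For this $x$ the inequality reads
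\begin{equation}\label{eq:chi}
\min\big(d_T(\chi(\phi)v,w),D\big)\le r.
\end{equation}

Suppose that $F:\widehat A\to\Mod$ extends $f$ and has Lipschitz constant strictly less than some $L<\st(A)$. Choose an $Ld(m,m')$-interleaving for each unordered pair in $\widehat A$, using the identity when $m=m'$. Compose these along a chain $c$ in $\widehat A$ whose ends lie in $A$. The result is an $L|c|$-interleaving, and hence an element $\chi(c)\in\Gamma$. This element is multiplicative under concatenation and is unchanged by cancelling backtracks.

A nontrivial deck transformation translates an axis by at least the shortest edge length. So there is an integer $j\ge1$ with $d_T(g^jv,v)\ge D$ for all $v$ and all $g\ne1$. Put $\eps=\Delta/(3j)$ and fix $o\in A$. For points $m,m',m''$ pairwise within $\eps$, let
\[
g=\chi(o,m,m',m'',m,o).
\]
Then $g^j$ comes from the chain which circles the triangle $j$ times, and this chain has length at most $3\Delta$. Since $3L\Delta<D$, inequality \eqref{eq:chi} forces $g=1$. Replacing a step $m,m''$ of a chain $c$ by $m,m',m''$ multiplies $\chi(c)$ by a conjugate of $g$, and therefore has no effect.

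Since $\widehat A$ is convex, any two chains with the same ends and steps at most $\eps$ are related by such moves. So all such chains from $a$ to $b$ have a common value $g_{ab}$, and $g_{ab}g_{oa}=g_{ob}$. Put $s(a)=g_{oa}^{-1}\tilde a$. Applying \eqref{eq:chi} to a subdivision of the segment $[a,b]$ gives
\[
d_T(s(a),s(b))=d_T(g_{ab}\tilde a,\tilde b)\le Ld(a,b).
\]
The subtree spanned by $s(A)$ now shows that $\st(A)\le L$, a contradiction.
\end{proof}

\section{Finite Barcodes}\label{sec:fin}

A loop of diagrams may permute its bars; see \cite{braid} for this phenomenon in vineyards. We obtain lower bounds by measuring the net flow of bars around a ring.

\subsection{The Flux Inequality}

Let $\omega:A\times A\to\R$ be antisymmetric, and write $\omega(\gamma)$ for its sum over the steps of a chain $\gamma$ in $A$. Put
\[
\omega^L(x,y)=\max\{\omega(\gamma)\mid\gamma\text{ runs from }x\text{ to }y\text{ and }|\gamma|\le Ld(x,y)\}.
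\]

\begin{lemma}\label{lem:flux}
If $L>\fext(A)$, then the sum of $\omega^L$ over any closed chain is non-negative.
\end{lemma}

\begin{proof}
By continuity and homogeneity we may assume that $\omega$ takes integer values. Choose $c>0$ with $|\omega|\le cd$. Put $S=100L\Delta$ and $\Pi=nS$, choose an integer $H>3cS$, and put $N=nH$. List the points of $A$ with period $n$ as $(z_k)_{k\in\Z}$, and define
\[
\nu_y(s)=\max\{kH+\omega(\gamma)\mid k\in\Z,\ \gamma\text{ runs from }z_k\text{ to }y,\ kS+|\gamma|\le s\}.
\]
Each candidate is at most $kH+c(s-kS)$, so locally only finitely many matter. Thus $\nu_y$ is a non-decreasing right-continuous step function, and
\begin{equation}\label{eq:nu}
\nu_y(s+\Pi)=\nu_y(s)+N,\qquad \nu_y(s+d(x,y))\ge\nu_x(s)+\omega(x,y).
\end{equation}
If $x=z_k$, then moreover
\begin{equation}\label{eq:nu2}
\nu_x(kS)\ge kH,\qquad \nu_y(kS+Ld(x,y))=kH+\omega^L(x,y).
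\end{equation}
In the last formula, indices above $k$ are unavailable, and indices below $k$ contribute at most $(k-1)H+2cS<kH+\omega(x,y)$.

Take a bar $p_0$ with $h(p_0)=\Pi$, and let $\Sigma=\{p\mid\|p-p_0\|_1=\Pi/4\}$. Arclength in the sup norm identifies this diamond with $\R/\Pi\Z$. Arc distance and sup distance agree whenever the latter is less than $\Pi/4$. Put $t_y(j)=\min\{s\mid\nu_y(s)\ge j\}$, and let $f(y)$ have the bars $t_y(1),\dots,t_y(N)\in\Sigma$. By \eqref{eq:nu} and antisymmetry,
\[
t_y(j+N)=t_y(j)+\Pi,\qquad |t_y(j+\omega(x,y))-t_x(j)|\le d(x,y).
\]
So $f$ is $1$-Lipschitz, and it has an $L$-Lipschitz extension $F$ to $\widehat A$.

Put $\rho=2L\Delta$ and replace $F(m)(t)$ by the image of $F(m)(t-\rho)\to F(m)(t+\rho)$. This operation preserves interleavings. Its result is tame, since the displayed map factors through $f(a)(t)$ for $a\in A$. On the diagrams of $f$ it is translation by $(\rho,-\rho)$, and we translate $\Sigma$ and $p_0$ accordingly. By Theorem \ref{thm:iso}, each diagram now has exactly $N$ bars within $L\Delta$ of $\Sigma$, and its other bars have $h\le L\Delta$. An $L\Delta$-matching must pair the former bars with each other. So they form an $L$-Lipschitz family of unordered $N$-tuples avoiding $p_0$.

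Project these bars radially from $p_0$ to $\Sigma=\R/\Pi\Z$ and add them. The resulting continuous function on $\widehat A$ lifts to $\Theta:\widehat A\to\R$. For $x\in A$, choose real lifts $u_1,\dots,u_N$ of its bars with sum $\Theta(x)$, and set
\[
\mu_x(s)=\sum_i\lfloor(s-u_i)/\Pi\rfloor.
\]
This does not depend on the choice. It has the same jumps as $\nu_x$, so $\psi(x)=\nu_x-\mu_x$ is independent of $s$.

Along the segment from $x$ to $y$, the $N$ bars follow $L$-Lipschitz paths. To see this, compose matchings over finer and finer subdivisions and apply Arzel\`a--Ascoli. Each path has length at most $Ld(x,y)$, begins and ends on $\Sigma$, and stays in a ball of radius $L\Delta$ which misses $p_0$. So the lift of its projection ends within $Ld(x,y)$ of where it began. The sum of the lifts changes from $\Theta(x)$ to $\Theta(y)$. Hence $\mu_y(s+Ld(x,y))\ge\mu_x(s)$ for all $s$. By \eqref{eq:nu2} this gives $\psi(y)-\psi(x)\le\omega^L(x,y)$, and we sum over the closed chain.
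\end{proof}

Cycles are the standard examples of metrics far from trees \cite{rr,gupta}, and they are extremal here as well.

\begin{theorem}\label{thm:cycle}
Among spaces with $n$ points, the largest values of $\fext$ and of $\ext$ both equal $n-1$.
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{eq:mst} and Proposition \ref{prop:upper}, and the case $n=2$ is trivial. For $n\ge3$, give $A=\Z/n\Z$ its cycle metric. Choose an antisymmetric $\omega$ with $\omega(x,y)\equiv x-y\pmod n$ and $|\omega|=d$. If $1\le L<n-1$, every chain $\gamma$ from $x$ to $x+1$ of length at most $L$ has $\omega(\gamma)=-1$. So $\omega^L$ sums to $-n$ around the cycle, and Lemma \ref{lem:flux} gives $\fext(A)\ge L$.
\end{proof}

\subsection{Trees from Flux}

Fix $L>\fext(A)$. For a step $e=(x,y)$, put
\[
B_e=\{z\in A\mid d(x,z)+d(z,y)\le L|e|\},
\]
so that $\diam B_e\le L|e|$. We need two consequences of the flux inequality. The second resembles Manning's bottleneck criterion for quasi-trees \cite{manning}.

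\begin{lemma}\label{lem:two}
Let $c,c'$ be chains in $A$ from $x$ to $y$.
\begin{enumerate}
\item There is a chain from $x$ to $y$ of length at most $Ld(x,y)$, each of whose steps lies in $B_e$ for some step $e$ of $c$.
\item If $Z\subset A$ contains $x$ but not $y$, then there are steps $e$ of $c$ and $e'$ of $c'$ such that $B_e\cap B_{e'}$ meets both $Z$ and its complement.
\end{enumerate}
\end{lemma}

\begin{proof}
Join two points if they lie in a common $B_e$ with $e$ a step of $c$. This gives a connected graph on $\bigcup B_e$. Given a function $g$ on its vertices, put $\omega(u,v)=g(u)-g(v)$ on its edges and $\omega=0$ elsewhere. Then $\omega^L$ sums to $g(x)-g(y)$ along $c$.

For (1), let $g$ be the path distance from $x$ in this graph. Then $|\omega|\le d$, and Lemma \ref{lem:flux} gives $g(y)\le\omega^L(y,x)\le Ld(x,y)$. For (2), let $g$ be the indicator of the complement of $Z$. If the conclusion fails, then $\omega$ vanishes on every $B_{e'}$. So $\omega^L$ sums to $-1$ along $c$ followed by the reverse of $c'$, a contradiction.
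\end{proof}

We first find a tree whose paths have small diameter, and then shorten those paths.

\begin{lemma}\label{lem:turn}
There is a spanning tree $T_0$ of $A$ whose paths satisfy $\diam T_0[x,y]\le\Lambda d(x,y)$, where $\Lambda=1200L^7$ and diameters are measured in $d$.
\end{lemma}

\begin{proof}
Put $\eps=1/(96L^5)$ and $\eta=6L^2\eps=1/(16L^3)$. We grow $T_0$ from a root $q_0$. Along a branch $q_0,q_1,\dots$, let $\rho_j$ be the distance to $\{q_0,\dots,q_{j-1}\}$, with $\rho_0=\infty$. Call a step {\em $j$-fine} if its length is at most $\eps\rho_j$ at both ends. If a step $e$ has length at most $\theta\rho_j$ at one end, and $L\theta\le1/2$, then the triangle inequality gives
\begin{equation}\label{eq:ball}
\diam B_e\le2L\theta\rho_j(u)\quad\text{for all }u\in B_e.
\end{equation}

Put $C_0=A$. Suppose that $q_j\in C_j$ is given and that $C_j$ is connected by $j$-fine steps. Each component $C_{j+1}$ of $C_j\setminus\{q_j\}$ under $(j+1)$-fine steps supplies one child $q_{j+1}$, as follows. Apply Lemma \ref{lem:two}(1) to a $j$-fine chain from $q_j$ to a nearest point of $C_{j+1}$. By \eqref{eq:ball}, the resulting chain $y_0,y_1,\dots$ satisfies $d(y_s,y_{s+1})\le2L\eps\rho_j(y_s)$. Let $t$ be the first index with $d(y_t,C_{j+1})\le\eta\rho_j(y_t)$, and let $q_{j+1}$ be a point of $C_{j+1}$ nearest to $y_t$. Call $y_0,\dots,y_t,q_{j+1}$ the $j$-th {\em route}, and call its last step the {\em hop}. Then
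\begin{equation}\label{eq:child}
d(q_j,q_{j+1})\le Ld(q_j,C_{j+1}).
\end{equation}
The subtree rooted at $q_j$ has vertex set $C_j$.

Let $j\ge1$, let $e$ be a step of the $j$-th route, and let $e'$ be a $j$-fine step in $C_{j+1}$. If $B_e$ meets $B_{e'}$, then $e$ is the hop. Otherwise $e=(y_s,y_{s+1})$ with $s<t$, and a common point $u$ gives the contradiction
\[
d(y_s,C_{j+1})\le2L^2\eps\rho_j(y_s)+2L\eps\rho_j(u)\le\eta\rho_j(y_s).
\]

We claim that, on every branch,
\begin{equation}\label{eq:branch}
d(q_i,q_k)\le6L^2d(q_i,C_k)\quad\text{for }i\le k.
\end{equation}
Induct on $k-i$, the case $i=k$ being trivial. Let $z\in C_k$ attain $\sigma=d(q_i,C_k)$, and let $Z$ be the closed ball of radius $2L^2\sigma$ about $q_i$. We may assume $q_k\notin Z$. By \eqref{eq:child}, every $u\in B_{(q_{i+1},z)}$ satisfies $2d(q_i,u)\le(L+1)^2\sigma$, and so lies in $Z$.

Apply Lemma \ref{lem:two}(2) to two chains from $q_{i+1}$ to $q_k$. The first concatenates the routes. The second steps to $z$ and then follows a $k$-fine chain in $C_k$. The resulting step $e'$ lies in $C_k$, since $B_{e'}\not\subset Z$. Hence $e$ is the hop of the $j$-th route for some $i<j<k$. At a point of $B_e\cap B_{e'}\cap Z$ we have $\rho_j\le2L^2\sigma$. By \eqref{eq:ball}, both $B_e$ and $B_{e'}$ have diameter at most $\sigma/4$. Thus $d(q_i,q_{j+1})\le3L^2\sigma$ and $d(q_{j+1},C_k)\le\sigma/2$. The inductive hypothesis for $(j+1,k)$ proves \eqref{eq:branch}.

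Finally, let $q_j$ be the last common ancestor of $x\ne y$. The step $(x,y)$ is not $(j+1)$-fine, so some $q_i$ with $i\le j$ lies within $(1+1/\eps)d(x,y)$ of both points. By \eqref{eq:branch}, all of $T_0[x,y]$ lies within $6L^2(1+1/\eps)d(x,y)\le600L^7d(x,y)$ of $q_i$.
\end{proof}

\begin{theorem}\label{thm:poly}
There is an absolute constant $C$ such that
\[
\fext(A)\le\st(A)\le C\fext(A)^{31}.
\]
\end{theorem}

\begin{proof}
Only the second inequality needs proof. The metric $d_0(x,y)=\diam T_0[x,y]$ satisfies $d\le d_0\le\Lambda d$ and does not increase on passing to subpaths. In particular, projection onto a path of $T_0$ is $1$-Lipschitz for $d_0$. Put $L_0=\Lambda L$ and $K=56L_0^2$.

Build a spanning tree $T$ from the root downwards. If $v$ has parent $v'$ in $T_0$, its parent in $T$ is the highest vertex $a$, among $v'$ and its $T$-ancestors, with $d_0(a,v)\le Kd_0(v',v)$. Note that a $T$-ancestor $a$ of $w$ is also a $T$-ancestor of every other vertex of $T_0[a,w]$.

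Let $a_0,\dots,a_m$ be a descending path in $T$. Put $P_j=T_0[a_j,a_{j+1}]$, $r_j=d_0(a_j,a_{j+1})$ and $S=\sum r_j$. We prove by induction on $m$ that
\begin{equation}\label{eq:short}
S\le6L_0\,d_0(a_0,a_m).
\end{equation}
This is clear for $m\le1$. If $k\ge1$ and $(v',v)$ is an edge of $P_k$, then $a_{k-1}$ failed the test for being the parent of $v$. Hence $d_0(v',v)\le(r_{k-1}+r_k)/K$.

Apply Lemma \ref{lem:two}(1) to $T_0[a_1,a_m]$ and project the resulting chain onto this path. This covers the edges of the path by subpaths $J$ whose $d_0$-diameters sum to at most $L_0d_0(a_0,a_m)$. Each $J$ lies within $d_0$-distance $t_k=L_0(r_{k-1}+r_k)/K$ of a vertex of some $P_k$, and we assign it to that $k$.

Call $P_j$ {\em hidden} if it lies in a single $J$. Each $J$ shares edges with at most two paths $P_j$ that are not hidden. So these paths, for $j\ge1$, contribute at most $2L_0d_0(a_0,a_m)$ to $S$.

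Now consider the $P_j$ hidden by subpaths assigned to a fixed $k$. If the largest such $j$ exceeds $k$, then $d_0(a_{k+1},a_{j+1})\le t_k$. By induction, those with $j>k$ contribute at most $6L_0t_k$. The same holds for $j<k$, and $j=k$ contributes at most $2t_k$. All hidden paths therefore contribute at most $14L_0\sum t_k\le28L_0^2S/K=S/2$. Including $r_0$, we get $S\le(1+2L_0)d_0(a_0,a_m)+S/2$, which proves \eqref{eq:short}.

Given $x,y$, let $z$ be their last common ancestor in $T_0$ and put $\delta=d_0(x,y)$. Let $a$ be the highest vertex, among $z$ and its $T$-ancestors, with $d_0(a,z)\le K\delta$. Edges of $T_0[x,y]$ have length at most $\delta$, so no vertex of this path below $z$ is attached above $a$. Thus $x$ and $y$ both lie in the subtree of $T$ rooted at $a$. By \eqref{eq:short},
\[
d_T(x,y)\le12L_0(K+1)\delta\le684\Lambda^4L^3d(x,y).
\]
Since $\Lambda=1200L^7$, the theorem follows on letting $L$ decrease to $\fext(A)$.
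\end{proof}

\subsection{Failure of a Linear Comparison}

The exponent in Theorem \ref{thm:poly} cannot be smaller than $2$. The reason is that loops of barcodes commute at bounded cost, in analogy with the commutativity of quantum cellular automata modulo circuits \cite{fhh}. Below, {\em controlled} means Lipschitz with an absolute constant.

\begin{proposition}
For each integer $l\ge3$, there is a finite metric space $A$ with $\st(A)\ge l^2-1$ and $\fext(A)=O(l)$.
\end{proposition}

\begin{proof}
Give $Q=[0,l^2]^2$ the sup metric, and let $d_\partial$ be arc distance on its boundary. Identifying opposite sides gives a map $\phi$ from $\partial Q$ to a wedge $W$ of two circles of length $l^2$. It represents their commutator. Let $A$ be the set of lattice points of $\partial Q$, with
\[
d(x,y)=\max\{d_W(\phi x,\phi y),\ \min(d_\partial(x,y),l)\}.
\]
A tree over $A$ maps to $W$ by sending its edges to shortest paths. Suppose that $s$ has Lipschitz constant less than $l^2-1$. Then the tree path between consecutive lattice points maps to a path homotopic to the corresponding unit arc, because loops shorter than $l^2$ in $W$ are contractible. This makes $\phi$ null-homotopic, which is false. So $\st(A)\ge l^2-1$.

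Let $f$ be a $1$-Lipschitz map from $A$ to finite barcodes. Mark $W$ at intervals of $l$ from the wedge point, and give each mark the value of $f$ at one of its preimages. Interpolating linearly along matchings gives a $1$-Lipschitz map $g$ on $W$, with $g\phi(x)$ within $2l$ of $f(x)$ for $x\in A$.

We claim that $g\phi$ has a controlled extension to $Q$. For this claim, rescale so that both loops of $g$ have duration $1$. Each is traced by finitely many $1$-Lipschitz trajectories, whose ends are bars of the base diagram or points of the diagonal. Add countably many copies of these diagonal points, along with constant trajectories. We obtain a family $(p_i)_{i\in I}$ and permutations $\alpha,\beta$ of $I$ such that the two loops carry $p_i$ to $p_{\alpha i}$ and to $p_{\beta i}$.

For a permutation $\pi$ with $\sup_i\|p_i-p_{\pi i}\|=O(1)$, let $[\pi]$ be the loop which moves each $p_i$ straight to $p_{\pi i}$. Straightening trajectories gives controlled homotopies from our loops to $[\alpha]$ and $[\beta]$, and from $[\pi]*[\pi']$ to $[\pi'\pi]$. If all cycles of $\pi$ have length at most $4$, then shrinking each cycle to its barycentre gives a controlled null-homotopy of $[\pi]$.

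Pair off consecutive elements in each orbit of $\alpha$, leaving at most one over, and do the same for $\beta$. A union of two matchings is bipartite, so we can colour $I$ red and blue with both colours in every pair. Each nontrivial orbit of $\alpha$ splits into runs consisting of a red element and at most three blue ones. Hence $\alpha=\alpha'\pi$, where $\pi$ cycles each run, and $\alpha'$ fixes the blue elements and sends each red element to the next red one. So $[\alpha]$ has a controlled homotopy to $[\alpha']$. Likewise $[\beta]$ has one to some $[\beta']$, where $\beta'$ fixes the red elements. Since $\alpha'$ and $\beta'$ commute, the claim follows.

Form $Q'$ by attaching a segment of length $2l$ to $Q$ at each $x\in A$. Extend the controlled map over these segments so that the tips go to the values of $f$. The map sending $x$ to its tip is $5l$-Lipschitz, because $4l+\|x-y\|\le5l\,d(x,y)$ for $x\ne y$. The space $Q'$ is hyperconvex, being obtained from hyperconvex spaces by gluing at single points. So maps into $Q'$ extend to every $M\supset A$ with the same Lipschitz constant \cite{ap}. Composing gives an $O(l)$-Lipschitz extension of $f$.
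\end{proof}

\section{Modules of Bounded Dimension}\label{sec:dim}

We now allow any domain. The proof below transports bars along matchings and applies McShane's formula \cite{mcshane} to their endpoints. The number $3N-2$ in its first estimate also appears in Kovalev's theorem \cite{kov}, where it is obtained by a different method. Here there is no bound on the number of bars.

\begin{theorem}\label{thm:dim}
Let $A$ be a subspace of any metric space $M$, and let $N\ge1$. Every $1$-Lipschitz $f:A\to\Mod_N$ has a $15N$-Lipschitz extension $M\to\Mod_N$.
\end{theorem}

\begin{proof}
First suppose that $A$ is a finite set. We treat each class of points at finite distance separately, using the zero module on classes which miss $A$. So assume that all distances are finite. Choose a nearest point $\pi(m)\in A$ for each $m$, with $\pi(a)=a$ on $A$. Choose $d(a,b)$-matchings $\mu_{ab}$ between the diagrams of $f(a)$ and $f(b)$, with $\mu_{ba}=\mu_{ab}^{-1}$ and $\mu_{aa}$ the identity. A chain $m_0,\dots,m_k$ {\em transports} a bar of $f(\pi m_0)$ by applying the matchings between consecutive $\pi m_i$, provided that the bar is never unmatched. Put $\lambda=3N$.

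Suppose that the chain has length $\ell$ and ends in $A$ on both sides, and that $p$ is a bar of $f(m_0)$ with $h(p)>\lambda\ell$. We claim that $p$ is transported to a bar within $(3N-2)\ell$ of itself.

Write $a_i=\pi m_i$ and $r_i=d(m_i,A)$, and let $s_i$ be the length of the chain up to $m_i$. Since $r_i\le\min(s_i,\ell-s_i)$, the triangle $a_0,a_i,a_{i+1}$ has perimeter at most
\[
2(s_{i+1}+r_{i+1})+2r_i\le3\ell.
\]
Let $C$ consist of the bars of $f(a_0)$ reachable from $p$ by jumps of size at most $3\ell$ within that diagram. If $|C|>N$, then $N+1$ bars lie within $\lambda\ell$ of $p$. They all contain the nonempty interval $(p^-+\lambda\ell,p^+-\lambda\ell)$, which is impossible. So every bar of $C$ lies within $3(N-1)\ell$ of $p$ and has $h>3\ell$. It therefore survives the matchings around each triangle and returns to $C$. By induction, the transport of $p$ to $m_i$ exists and lies in $\mu_{a_0a_i}C$. As $d(a_0,a_k)\le\ell$, the claim follows.

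Now let $m\in M$ and $r=d(m,A)$, and let $p$ be a bar of $f(\pi m)$. A {\em track} of $(m,p)$ is a pair $(q,s)$ such that some chain of length $s$ from $m$ to $A$ transports $p$ to $q$. Always $s\ge r$, and $(p,r)$ is a track. Prefixing the step $(\pi m,m)$ and using the claim gives
\begin{equation}\label{eq:track}
\|q-p\|\le(\lambda-2)(r+s)\quad\text{whenever }h(p)>\lambda(r+s).
\end{equation}
If $h(p)>3\lambda r$, let $I(m,p)$ be the open interval with endpoints
\[
I^-(m,p)=\inf(q^-+5\lambda s),\qquad I^+(m,p)=\sup(q^+-5\lambda s),
\]
where both range over tracks with $s\le2r$. The interval is empty if $I^-\ge I^+$, and we also declare it empty if $h(p)\le3\lambda r$. By \eqref{eq:track} and $s\ge r$,
\begin{equation}\label{eq:shrink}
I(m,p)\subset\big(p^-+(3\lambda+4)r,\ p^+-(3\lambda+4)r\big).
\end{equation}
Hence $F(m)=\bigoplus_p\Bbbk I(m,p)$ lies in $\Mod_N$. For $a\in A$ it has the same diagram as $f(a)$, and we replace it by $f(a)$.

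Take another point $m'$, and put $r'=d(m',A)$, $\delta=d(m,m')$ and $R=\max(r,r')$. Consider the chosen matching between $f(\pi m)$ and $f(\pi m')$. Suppose first that it pairs bars $p,p'$ which both have $h>\lambda(3R+\delta)$. A track $(q,s')$ of $(m',p')$ with $s'\le2r'$ yields a track $(q,s)$ of $(m,p)$ with $s=s'+\delta$. If $s\le2r$, then $q^-+5\lambda s\ge I^-(m,p)$ by definition. If $s>2r$, then \eqref{eq:track} still applies and gives
\[
q^-+5\lambda s\ge p^-+7\lambda r\ge I^-(m,p).
\]
Thus $I^-(m,p)\le I^-(m',p')+5\lambda\delta$. By symmetry, corresponding endpoints differ by at most $5\lambda\delta$. If exactly one of the intervals is empty, the other has half-length at most $5\lambda\delta$.

Every remaining bar $p$ of $f(\pi m)$, matched or not, satisfies
\[
h(p)\le\lambda(3R+\delta)+r+r'+\delta\le(3\lambda+2)r+(4\lambda+2)\delta.
\]
By \eqref{eq:shrink}, $I(m,p)$ has half-length at most $5\lambda\delta$. The same holds at $m'$. Theorem \ref{thm:iso} now shows that $F$ is $15N$-Lipschitz.

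For general $A$, let $F_B:M\to\Mod_N$ be such an extension of $f|_B$ for each finite $B\subset A$. Choose an ultrafilter on the set of these $B$ which contains $\{B\mid a\in B\}$ for every $a$. The ultraproducts of the spaces $F_B(m)(t)$ form modules of pointwise dimension at most $N$ over the ultrapower $\Bbbk^*$. Interleavings pass to ultraproducts, so this family is $15N$-Lipschitz. Its value at $a\in A$ is $f(a)\otimes\Bbbk^*$. Replace each module by one over $\Bbbk$ with the same intervals, using $f(a)$ at $a$. By Theorem \ref{thm:iso}, distances are unchanged.
\end{proof}

\begin{proposition}
Let $A=\R/\Z$, embedded in $M=\ell^\infty(A)$ by $a\mapsto d(a,\cdot)$. Some $1$-Lipschitz $f:A\to\Mod_N$ has no $L$-Lipschitz extension to $M$ with tame values for any $L<3N/2$.
\end{proposition}

\begin{proof}
For $0\le\theta\le1$, put
\[
f(\theta)=\bigoplus_{j=0}^{N-1}\Bbbk[0,j+\theta)\oplus\Bbbk[j+\theta,N).
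\]
Since $f(0)\cong f(1)$, this defines a $1$-Lipschitz map $A\to\Mod_N$. Its bars together traverse the arc $(0,0)\to(0,N)\to(N,N)$ once. The point $c=(N/4,3N/4)$ is at distance $N/4$ from both the arc and the diagonal.

Given an extension $F$ with $L<3N/2$, choose $\rho>1/6$ and $\eps$ with $L\rho<\eps<N/4$. For $p\ne c$, measure the angle of $p-c$ in $(-\pi,\pi]$ from the direction $(1,-1)$. Divide it by $2\pi$ and multiply by a continuous function of $h(p)$ which is $0$ for $h\le\eps$ and $1$ for $h\ge N/4$. This gives a continuous function $\vartheta(p)\in\R/\Z$ which winds once along the arc.

For $m$ in the $\rho$-neighbourhood of $A$, the bars of $F(m)$ with $h>L\rho$ are finite in number and lie within $L\rho$ of the arc. So the sum of $\vartheta$ over the bars of $F(m)$ is a continuous map from this neighbourhood to $\R/\Z$. It has degree $\pm1$ on $A$. But a circle of length $1$ is integrally null-homologous in its $\rho$-neighbourhood for every $\rho>1/6$, by Katz's computation of its filling radius \cite{katz}. This is a contradiction.
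\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Uniform Interpolation}

Let $c(A)$ be the least distortion of an embedding of a finite metric space $A$ in a metric tree. Gupta \cite{gupta} showed that the metric on a finite subset of a tree is within distortion $8$ of a weighted tree on that subset. Hence $c(A)\le\st(A)\le8c(A)$. By Theorems \ref{thm:main} and \ref{thm:poly}, the following are equivalent for any class of finite metric spaces:
\begin{enumerate}
\item all $1$-Lipschitz maps to $\Mod$ extend with a uniform constant;
\item all $1$-Lipschitz maps to finite barcodes extend with a uniform constant;
\item the spaces embed in trees with uniformly bounded distortion.
\end{enumerate}
For example, an equilateral space with at least three points has stretch $2$. This accounts for the factor of $2$ between the Vietoris--Rips and \v{C}ech complexes of modules in \cite{dsn,bdsn}.

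\subsection{Stable Reduction of Dimension}

Let $M$ be any set of modules containing a representative of each isomorphism class in $\Mod_N$. Applying Theorem \ref{thm:dim} to the inclusion of $M\cap\Mod_N$ gives a $15N$-Lipschitz map $\tau:M\to\Mod_N$ which fixes $M\cap\Mod_N$. By the triangle inequality,
\[
d(U,\tau U)\le(15N+1)\,d(U,\Mod_N).
\]
Thus approximations of pointwise dimension at most $N$ can be chosen to depend stably on $U$ while remaining within a factor $15N+1$ of the best possible error.

\end{document}
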